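\documentclass[envcountsame,runningheads,11pt]{llncs}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\Cantor}{\{0,1\}^{\IN}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\pre}{\sqsubseteq}
\newcommand{\npre}{\not\sqsubseteq}
\newcommand{\leqW}{\leq_{\rm W}}
\newcommand{\lW}{<_{\rm W}}
\newcommand{\eqW}{\equiv_{\rm W}}
\newcommand{\Point}{\mathsf{Point}}
\newcommand{\Wit}{\mathsf{Wit}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\UC}{\mathsf{UC}_{\Baire}}
\newcommand{\CB}{\mathsf{C}_{\Baire}}
\newcommand{\PC}{\Pi^1_1\text{-}\mathsf{C}_{\IN}}
\newcommand{\LPO}{\mathsf{LPO}}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{myexample}[theorem]{Example}{\bfseries}{\itshape}
\spnewtheorem{myquestion}[theorem]{Question}{\bfseries}{\itshape}

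\begin{document}
\title{From Winning Strategies to Points of Discontinuity:\\
Weihrauch Degrees and Least Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{From Winning Strategies to Points of Discontinuity}
\institute{}
\maketitle

\begin{abstract}
A function $f$ on Baire space is discontinuous if and only if Player~I
has a winning strategy in the Wadge game for $f$. Nobrega and Pauly
showed that a computable such strategy guarantees a computable point of
discontinuity. They asked whether the point can be found uniformly, and
what the Weihrauch degree of this task is.

We answer both questions. The point cannot be found uniformly, not even
with finitely many values of advice and for one fixed $f$ of Baire
class~1. If the strategy is the only input, the task is equivalent to
being told a natural number. Finding a point together with a sequence
that witnesses the discontinuity is equivalent to being told an arbitrary
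real. A computable strategy guarantees a computable witness in Baire
class~1, but not in class~2. If a Borel description of $f$ is given as
well, the two tasks are Weihrauch equivalent to $\Pi^1_1$-choice on the
natural numbers and to unique choice on Baire space, respectively.
Without the strategy, both are equivalent to closed choice on Baire space.
\end{abstract}

\section{Introduction}
Characterizing a property by a game provides certificates in both
directions: a winning strategy for one player proves that the property
holds, a winning strategy for the other proves that it fails.
The basic case is continuity of a function $f:\Baire\to\Baire$ on Baire
space $\Baire=\IN^{\IN}$. In each round of the \emph{Wadge game} for $f$,
Player~I plays the next digit of some $x\in\Baire$, and then Player~II
either plays a digit or passes. Player~II wins if her digits form the
infinite sequence $f(x)$. It is well known that the following are
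equivalent:
\begin{enumerate}
\item[i)] Player~I has a winning strategy in the Wadge game for $f$.
\item[ii)] There is a point at which $f$ is discontinuous.
\end{enumerate}
\textsc{Nobrega} and \textsc{Pauly} \cite{NP} proved that a computable
strategy in i) implies the existence of a computable point in ii). Their
argument is not uniform. They asked whether a uniform one exists and,
more generally, for the Weihrauch degree of passing from i) to ii). The
question is repeated in the list of open problems \cite{PaulyList}.

To make it precise one has to say what is known about $f$ besides the
strategy, and whether the point must come with evidence of the
discontinuity. We treat the cases that $f$ is hidden, fixed, available for
evaluation, or described as a Borel function.

\subsection{Motivating Examples}\label{s:Examples}
We write $u\pre v$ if $u$ is a prefix of $v$, $x\rest n$ for the first $n$
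entries of $x$, and juxtaposition for concatenation. A move of Player~II
is encoded as $0$ for a pass and as $k+1$ for the digit $k$. For a finite
or infinite sequence $q$ of moves, $\out(q)$ denotes the sequence of
digits played: delete all zeros and subtract one from what remains.
A strategy for Player~I is a mapping $\sigma:\IN^*\to\IN$. Against
$q\in\Baire$ it produces
$\sigma[q]:=\big(\sigma(q\rest n)\big)_{n\in\IN}$. Thus
\begin{equation}\label{e:Lipschitz}
q\rest n=q'\rest n\quad\Longrightarrow\quad
\sigma[q]\rest n=\sigma[q']\rest n\enspace ,
\end{equation}
and $\sigma$ \emph{wins for} $f$ iff $f(\sigma[q])\neq\out(q)$ for all
$q\in\Baire$.

\begin{definition}\label{d:Witness}
A \textsf{witness} for $f$ is a triple $\big(a,(a_n)_n,w\big)$ of
$a\in\Baire$, a sequence $a_n\in\Baire$, and $w\in\IN^*$ such that
\[ w\pre f(a),\qquad\text{and for all $n$:}\quad
a_n\rest n=a\rest n\quad\text{and}\quad w\npre f(a_n)\enspace . \]
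\end{definition}
So $f$ is discontinuous at $a$ iff $a$ is the first component of some
witness. One strategy will serve for all our lower bounds.

\begin{myexample}\label{x:Copy}
The \textsf{copying strategy} $\kappa$ opens with $0$ and then always
repeats the code of the opponent's last move. It is computable, and
$\kappa[q]=0\,q$ has $\out(\kappa[q])=\out(q)$. Hence $\kappa$ wins for
every $f$ that satisfies $f(x)\neq\out(x)$ for all $x$.
\end{myexample}

\begin{myexample}\label{x:Number}
For $n,t\in\IN$ consider the pairwise disjoint open sets
\[ U_{n,t}\;:=\;\big\{x\in\Baire:\;0^t\,(n+1)\pre x\text{ and }
n\,0^{t+1}\pre\out(x)\big\}\enspace . \]
Let $f_n(x):=n\,0^t\,1\,0^\omega$ for $x\in U_{n,t}$, and
$f_n(x):=n\,0^\omega$ for $x\notin\bigcup_t U_{n,t}$.
\begin{enumerate}
\item[a)] Each $f_n$ is of Baire class~1, and $\kappa$ wins for it.
\item[b)] Every point of discontinuity of $f_n$ has a nonzero entry,
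and its first nonzero entry is $n+1$.
\end{enumerate}
\end{myexample}
\begin{proof}
\begin{enumerate}
\item[a)] For each $x$ we have $f_n\big((x\rest j)\,0^\omega\big)=f_n(x)$
for all large $j$. So $f_n$ is a pointwise limit of locally constant
functions. For $x\in U_{n,t}$, the sequences $f_n(x)$ and $\out(x)$ differ
at index $t+1$. For all other $x$ they differ as well, because
$\out(x)=n\,0^\omega$ puts $x$ into some $U_{n,t}$.
\item[b)] If $0^j\pre x$ then $n\,0^j\pre f_n(x)$; hence $f_n$ is
continuous at $0^\omega$. Near a point whose first nonzero entry is not
$n+1$, it is constant.\qed
\end{enumerate}
\end{proof}

\begin{myexample}\label{x:Real}
For $z\in\Baire$ let $g_z(x):=1^\omega$ if $\out(x)=0\,z$, and
$g_z(x):=0\,z$ otherwise.
\begin{enumerate}
\item[a)] Each $g_z$ is of Baire class~2, and $\kappa$ wins for it.
\item[b)] One machine, independent of $z$, computes $z$ from every witness
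for $g_z$.
\end{enumerate}
\end{myexample}
\begin{proof}
\begin{enumerate}
\item[a)] The set $\{x:\out(x)=0\,z\}$ is $\text{G}_\delta$, and in both
cases of the definition $g_z(x)\neq\out(x)$.
\item[b)] Let $\big(a,(a_n)_n,w\big)$ be a witness; then $w$ is nonempty.
If $w$ begins with $1$, then $g_z(a)=1^\omega$ and so $\out(a)=0\,z$.
Otherwise $g_z(a)=0\,z\neq g_z(a_0)$ and so $\out(a_0)=0\,z$.\qed
\end{enumerate}
\end{proof}

\subsection{Measuring the Passage from Strategies to Points}
By Example~\ref{x:Number}, no point is a discontinuity of all functions
for which $\kappa$ wins. The function must therefore be part of the
instance even when the machine does not get to see it. This is the setting
of extended Weihrauch reducibility \cite{Bauer,Kihara}. As usual, numbers,
strategies, trees and witnesses are encoded as elements of $\Baire$.

\begin{definition}\label{d:Problem}
\begin{enumerate}
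\item[a)] A \textsf{problem} $P$ has instances $(p\,|\,h)$, with a public
part $p\in\Baire$ and a hidden part $h$. Each instance has a nonempty set
$P(p\,|\,h)\subseteq\Baire$ of solutions.
\item[b)] Write $P\leqW Q$ if there are machines $\Phi,\Psi$ with the
following property. For every instance $(p\,|\,h)$ of $P$ there is an
instance $(\Phi(p)\,|\,h')$ of $Q$ such that
$\Psi(p,y)\in P(p\,|\,h)$ for all $y\in Q(\Phi(p)\,|\,h')$.
\item[c)] For nonempty $Z\subseteq\Baire$, the problem $\Adv_Z$ has the
instances $(0^\omega\,|\,z)$, $z\in Z$, with sole solution $z$. Call $P$
\textsf{computable with advice from $Z$} if $P\leqW\Adv_Z$. For
$Z=\{0,\ldots,k-1\}$ we speak of \textsf{$k$-wise advice}.
\end{enumerate}
\end{definition}
Without hidden parts, Item~b) is ordinary Weihrauch reducibility
\cite{BGP}. Item~c) says that one machine solves each instance when
handed, besides $p$, a suitable $z\in Z$. Counting the values of advice
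needed is the measure of non-uniformity studied by \textsc{Ziegler}
\cite{Ziegler}; for general advice spaces see \cite{BP}.

\begin{definition}\label{d:Tasks}
\begin{enumerate}
\item[a)] $\Point$ and $\Wit$ have the instances $(\sigma\,|\,f)$ such
that $\sigma$ wins for $f$. Their solutions are the points of
discontinuity of $f$ and the witnesses for $f$, respectively.
\item[b)] For fixed $f$, $\Point_f$ maps the strategies winning for $f$ to
the points of discontinuity of $f$.
\item[c)] A \textsf{Borel name} of $f$ is a tree $c$ on $\IN^3$ whose set
$[c]$ of paths projects onto $\graph(f)$. The problems $\Point^{\rm B}$
and $\Wit^{\rm B}$ are as in a), but receive both $\sigma$ and a Borel
name of $f$ as public input.
\end{enumerate}
\end{definition}
By Suslin's Theorem, the functions with a Borel name are exactly the Borel
measurable ones. Items~b) and c) define ordinary Weihrauch problems. We
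compare them with three standard ones. Closed choice $\CB$ finds a path
through a given ill-founded tree on $\IN$. Unique choice $\UC$ is its
restriction to trees with exactly one path. And $\PC$, given a sequence of
trees at least one of which is well-founded, finds the index of a
well-founded one.

\begin{theorem}\label{t:Hidden}
\begin{enumerate}
\item[a)] $\Point\eqW\Adv_{\IN}$, and no finite set of advice suffices.
\item[b)] $\Wit\eqW\Adv_{\Baire}$, and no set of advice of size less than
the continuum suffices. This holds already for functions of Baire class~2.
\item[c)] Restricted to functions of Baire class~1, both $\Point$ and
$\Wit$ are equivalent to $\Adv_{\IN}$.
\item[d)] There is a function $f$ of Baire class~1 such that $\Point_f$ is
not computable with $k$-wise advice for any $k\in\IN$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:Borel}
\begin{enumerate}
\item[a)] $\Point^{\rm B}\eqW\PC$.
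\item[b)] $\Wit^{\rm B}\eqW\UC$.
\item[c)] If the input consists only of a Borel name of a discontinuous
function, then finding a point of discontinuity and finding a witness are
both equivalent to $\CB$.
\item[d)] $\Point^{\rm B}\lW\Wit^{\rm B}\lW\CB$.
\end{enumerate}
\end{theorem}

\subsection{Related Work}
The closest earlier result is the non-uniform theorem of \cite{NP}.
Relativized, it amounts to the upper bound in Theorem~\ref{t:Hidden}a).
We derive that bound again in Lemma~\ref{l:Generic}, by Baire category,
because Theorem~\ref{t:Borel}a) requires a way of recognizing a suitable
point. Corollary~\ref{c:Turing} shows that the non-uniform theorem does
not extend from points to witnesses.

\textsc{Brattka} \cite{Brattka} characterized the problems for which
Player~I has a computable winning strategy as those above his
discontinuity problem $\mathsf{DIS}$. The condition $f(x)\neq\out(x)$ in
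Example~\ref{x:Copy} is the diagonalization underlying $\mathsf{DIS}$.
Convergent sequences as witnesses of discontinuity are used in
\cite{Ziegler}, from where we take the term. For discontinuities of
multivalued functions see also \cite{PS,Mourad}.

Besides the elementary closure properties of $\Sigma^1_1$ and $\Pi^1_1$,
we rely on the following.

\begin{fact}\label{f:Tools}
\begin{enumerate}
\item[a)] A function $\Cantor\to\Baire$ of Baire class~1 is continuous at
comeager many points {\rm\cite[Theorem~24.14]{KechrisBook}}.
\item[b)] If $R\subseteq\Baire\times\Cantor$ is $\Pi^1_1$, then so is
$\big\{p:\{r:R(p,r)\}\text{ is nonmeager}\big\}$
{\rm\cite{Kechris73}}, {\rm\cite[Section~4F]{Moschovakis}}.
\item[c)] Every $\Pi^1_1$ relation $R\subseteq\Baire\times\IN$ contains a
$\Pi^1_1$ relation which has the same domain and is single-valued
{\rm\cite[Section~4B]{Moschovakis}}.
\item[d)] Given a tree on $\IN^2$ whose paths project onto a singleton,
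finding the element of that singleton is Weihrauch equivalent to $\UC$.
Moreover $\UC\lW\CB$ {\rm\cite{KMP}}.
\item[e)] For each $n$, the singleton containing the $n$-th Turing jump
$\emptyset^{(n)}$ is $\Pi^0_2$ {\rm\cite[Section~II.4]{Sacks}}.
\end{enumerate}
\end{fact}
All pointclasses here are lightface. By Kleene's normal form, from a
parameter $p$ one can compute a tree projecting onto the $p$-section of a
fixed $\Sigma^1_1$ relation.

\section{Properties of Winning Strategies}
Throughout this section, $\sigma$ wins for $f$. We let Player~II play a
digit only if all her digits would be correct should she never play
another one.

\subsection{Sound Positions}
\begin{definition}\label{d:Sound}
For $u\in\IN^*$ let $x_u:=\sigma[u\,0^\omega]$ and $y_u:=f(x_u)$. Call
$Y:=(y_u)_{u\in\IN^*}$ the \textsf{table} of $f$. Let $d(u)$ be the entry
of $y_u$ at index $|\out(u)|$, and put $u^+:=u\,\big(d(u)+1\big)$.
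\begin{enumerate}
\item[a)] Call $u$ \textsf{sound} if $\out(u)\pre y_u$.
\item[b)] Call $u$ \textsf{stuck} if $u$ is sound but $(u\,0^n)^+$ is
unsound for every $n\geq0$.
\item[c)] For $s\in\{0,1\}^*$ define $\pi(s)\in\IN^*$ of the same length
recursively by
\[ \pi(s\,0):=\pi(s)\,0,\qquad
\pi(s\,1):=\begin{cases}\pi(s)^+&\text{if this is sound,}\\
\pi(s)\,0&\text{otherwise.}\end{cases} \]
For $r\in\Cantor$ let $\pi(r)\in\Baire$ be the limit of the
$\pi(r\rest n)$.
\end{enumerate}
\end{definition}
Appending a pass to $u$ changes none of $x_u$, $y_u$, $\out(u)$ and
$d(u)$. Since the empty string is sound, every $\pi(s)$ is sound. The
mapping $\pi:\Cantor\to\Baire$ is continuous, and it is computable from
$Y$.

\begin{lemma}\label{l:Greedy}
\begin{enumerate}
\item[a)] If $u$ is stuck, then
$\big(x_u,\,(x_{(u0^n)^+})_n,\,\out(u)\,d(u)\big)$ is a witness.
\item[b)] Let $q:=\pi(1^\omega)$ and $a:=\sigma[q]$. If $q=u\,0^\omega$ for
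some $u\in\IN^*$, then $u$ is stuck and $a=x_u$.
\item[c)] Otherwise there are $k$ with $f(a)\rest k\neq\out(q)\rest k$ and
$t$ with $|\out(q\rest t)|\geq k$. For any such $k$ and $t$, the triple
$\big(a,\,(x_{q\rest(t+n)})_n,\,f(a)\rest k\big)$ is a witness.
\end{enumerate}
\end{lemma}
\begin{proof}
In a) and c), the required agreement on the first $n$ entries follows
from~(\ref{e:Lipschitz}).
\begin{enumerate}
\item[a)] Put $w:=\out(u)\,d(u)$. Since $u$ is sound, $w\pre f(x_u)$. Each
$v=(u\,0^n)^+$ has $\out(v)=w$ and is unsound; that is, $w\npre f(x_v)$.
\item[b)] The prefix $u$ of $q$ is sound. At each position $u\,0^n$ the
play $q$ continues with a pass. By the definition of $\pi$, this means
that $(u\,0^n)^+$ is unsound.
\item[c)] Now $\out(q)$ is infinite, and it differs from $f(a)$ because
$\sigma$ wins. This gives $k$ and $t$. Since $q\rest(t+n)$ is sound,
$f(x_{q\rest(t+n)})$ begins with $\out(q)\rest k$ and hence not with
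$f(a)\rest k$.\qed
\end{enumerate}
\end{proof}
Taking the shortest $u$ in b), or the least $k$ and then the least $t$ in
c), we obtain the \textsf{canonical witness}. In both cases its first
component is $a$. So there is a uniform argument once $f$ may be
evaluated:

\begin{proposition}\label{p:Oracle}
\begin{enumerate}
\item[a)] One machine computes a point of discontinuity of $f$ from
$\sigma$ and the table $Y$, that is, from the values of $f$ on a sequence
of arguments computed from $\sigma$ alone.
\item[b)] One machine computes the canonical witness from $\sigma$, $Y$,
and advice from $\IN$.
\item[c)] The canonical witness is defined by one arithmetical formula in
$\sigma$, $Y$, and $f\big(\sigma[\pi(1^\omega)]\big)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a), output $\sigma[\pi(1^\omega)]$. For b), the advice says which case
of Lemma~\ref{l:Greedy} applies, and it supplies either $u$, or $t$ and
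$f(a)\rest k$. These finite data are arithmetically defined from $q$ and
$f(a)$, which gives c).\qed
\end{proof}

\subsection{Generic Plays}
The point in Proposition~\ref{p:Oracle}a) need not be computable from
$\sigma$. To find a discontinuity among the points $x_u$, we replace
$1^\omega$ by a generic $r$. Write $[s]$ for the set of $r\in\Cantor$
extending $s$, and put
\[ h(r):=f\big(\sigma[\pi(r)]\big),\qquad
B_w:=\big\{r\in\Cantor:w\pre h(r)\big\}\enspace . \]

\begin{definition}\label{d:Certified}
Call $u\in\IN^*$ \textsf{certified} if it is stuck, or if there are
$s\in\{0,1\}^*$ and $w\in\IN^*$ with
\begin{equation}\label{e:Certified}
u=\pi(s),\qquad w\npre y_u,\qquad
B_w\cap[s\,0^n]\text{ nonmeager for all }n\enspace .
\end{equation}
\end{definition}

\begin{lemma}\label{l:Generic}
\begin{enumerate}
\item[a)] If $u$ is certified, then $f$ is discontinuous at $x_u$.
\item[b)] Some $u$ is certified.
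\item[c)] If $f$ is of Baire class~1, then some $u$ is stuck.
\end{enumerate}
\end{lemma}
Items~a) and b) require no measurability of $f$.
\begin{proof}
\begin{enumerate}
\item[a)] For stuck $u$ this is Lemma~\ref{l:Greedy}a). Otherwise choose
$r_n\in B_w\cap[s\,0^n]$. Then $u\,0^n\pre\pi(r_n)$, so
$\sigma[\pi(r_n)]$ converges to $x_u$. The values of $f$ at these points
begin with $w$, whereas $f(x_u)$ does not.
\item[b)] Suppose that no position is stuck. For each $s$, the position
$\pi(s)$ is sound and not stuck. Hence $\out(\pi(s\,1^n))$ is longer than
$\out(\pi(s))$ for some $n$. It follows that
$\{r:|\out(\pi(r))|\geq j\}$ is open and dense for every $j$. So
\[ G\;:=\;\big\{r\in\Cantor:\out(\pi(r))\text{ is infinite}\big\} \]
is comeager. Since $\sigma$ wins, $G$ is the union of the countably many
sets
\[ G_w\;:=\;\big\{r\in G\cap B_w:\;w\npre\out(\pi(r))\big\},
\qquad w\in\IN^*\enspace . \]
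Fix $w$ such that $G_w$ is nonmeager. There is $s$ such that
$G_w\cap[s']$ is nonmeager for every extension $s'$ of $s$. Indeed,
otherwise the countably many cylinders in which $G_w$ is meager would have
dense union, making $G_w$ meager.

Extending $s$, we may assume that $u:=\pi(s)$ has $|\out(u)|\geq|w|$.
As $[s]$ meets $G_w$, we have $\out(u)\rest|w|\neq w$. As $u$ is sound,
this gives $w\npre y_u$. So (\ref{e:Certified}) holds.
\item[c)] Suppose again that no position is stuck, so that $G$ is
comeager. The function $h$ is of Baire class~1, being $f$ composed with a
continuous mapping. By Fact~\ref{f:Tools}a) it is continuous at some
$r\in G$. For every $n$, soundness gives
\[ \out\big(\pi(r\rest n)\big)\;\pre\;y_{\pi(r\rest n)}
\;=\;h\big((r\rest n)\,0^\omega\big)\enspace . \]
Letting $n\to\infty$ yields $\out(\pi(r))=h(r)=f(\sigma[\pi(r)])$. Thus
the play $\pi(r)$ defeats $\sigma$, a contradiction.\qed
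\end{enumerate}
\end{proof}

\section{Applications}
We now combine these upper bounds with the examples of
Section~\ref{s:Examples}.

\subsection{Hidden and Fixed Functions}
\begin{proof}[Theorem~\ref{t:Hidden}]
\begin{enumerate}
\item[a)] For $\Point\leqW\Adv_{\IN}$, take as advice a certified $u$ and
output $x_u$ (Lemma~\ref{l:Generic}a,b). For the converse, send
$(0^\omega\,|\,n)$ to $(\kappa\,|\,f_n)$ and read $n$ off the solution by
Example~\ref{x:Number}b). Finally, a machine with advice from $Z$ has at
most $|Z|$ different outputs on input $\kappa$. These must meet the
pairwise disjoint sets $\Point(\kappa\,|\,f_n)$, so $Z$ is infinite.
\item[b)] Every problem reduces to $\Adv_{\Baire}$, since the advice may be
a solution. For the converse, send $(0^\omega\,|\,z)$ to
$(\kappa\,|\,g_z)$ and use Example~\ref{x:Real}b). That example also shows
that the sets $\Wit(\kappa\,|\,g_z)$, $z\in\Baire$, are pairwise disjoint.
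The bound on $|Z|$ follows as in a).
\item[c)] By Lemma~\ref{l:Generic}c) some $u$ is stuck. Given $u$ and
$d(u)$ as advice, the witness of Lemma~\ref{l:Greedy}a) is computed from
$\sigma$. A witness yields a point, and the lower bound in a) uses only
functions of Baire class~1.
\item[d)] Fix pairwise Turing incomparable $r_0,r_1,\ldots\in\Baire$, and
let $\Phi_0,\Phi_1,\ldots$ enumerate all machines. Every element of
$\Baire$ has a unique representation
\[ \langle e,r,x\rangle\;:=\;\big(e,r(0),x(0),r(1),x(1),\ldots\big)
\enspace . \]
Let $\sigma_e$ be the strategy with
$\sigma_e[q]=\langle e,r_e,\kappa[q]\rangle$. It is computable from $r_e$.
By Example~\ref{x:Number}b), the sets
\[ D_{e,n}\;:=\;\big\{\langle e,r_e,x\rangle:
f_n\text{ is discontinuous at }x\big\} \]
are pairwise disjoint. So we can choose $n_e$ such that $D_{e,n_e}$
contains none of the outputs $\Phi_0(\sigma_e),\ldots,\Phi_e(\sigma_e)$.
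Define
\[ f\langle e,r,x\rangle\;:=\;\begin{cases}
f_{n_e}(x)&\text{if }r=r_e,\\
f_{n_e}\big((x\rest m)\,0^\omega\big)&
\text{if $m$ is least with }r(m)\neq r_e(m).\end{cases} \]
Then $\sigma_e$ wins for $f$, because $\kappa$ wins for $f_{n_e}$.
Replacing $x$ by $(x\rest j)\,0^\omega$ on the right-hand side gives a
function that depends only on $e$, $r\rest j$ and $x\rest j$. These
locally constant functions converge pointwise to $f$, as in
Example~\ref{x:Number}a). So $f$ is of Baire class~1.

Near $\langle e,r,x\rangle$ with $r\neq r_e$, the function $f$ is
constant. If $r'\rest j=r_e\rest j$ and $x'\rest j=x\rest j$, then
$f\langle e,r',x'\rangle$ is a value of $f_{n_e}$ at an extension of
$x\rest j$. Hence $f$ is continuous at $\langle e,r_e,x\rangle$ whenever
$f_{n_e}$ is continuous at $x$. All points of discontinuity of $f$
therefore lie in $\bigcup_e D_{e,n_e}$.

Now let $i\leq e$. If $\Phi_i(\sigma_e)$ is defined, it avoids
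$D_{e,n_e}$ by construction. It also avoids $D_{e',n_{e'}}$ for
$e'\neq e$, since it is computable from $r_e$ while every member of that
set computes $r_{e'}$. A machine with $k$-wise advice amounts to $k$
ordinary machines. For large $e$, all of them fail on $\sigma_e$.\qed
\end{enumerate}
\end{proof}

\subsection{Borel Functions}
For a Borel name $c$ of $f$, the statement ``$f(x)=y$'' is $\Sigma^1_1$ in
$(c,x,y)$. Hence ``$Y$ is the table of $f$'' is $\Sigma^1_1$ in
$(\sigma,c,Y)$. On the other hand,
\begin{equation}\label{e:Pi}
w\pre f(x)\quad\Longleftrightarrow\quad
\forall y,z:\;\big((x,y,z)\in[c]\;\Rightarrow\;w\pre y\big)
\end{equation}
is $\Pi^1_1$. Note that Definition~\ref{d:Sound}a--c) makes sense for an
arbitrary family $Y$ in place of the table.

\begin{proof}[Theorem~\ref{t:Borel}]
\begin{enumerate}
\item[a)] Being stuck is arithmetical in $(Y,u)$. By (\ref{e:Pi}),
``$r\in B_w$'' is $\Pi^1_1$ in $(\sigma,c,Y,w,r)$. So by
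Fact~\ref{f:Tools}b), Definition~\ref{d:Certified} is expressed by a
$\Pi^1_1$ formula $\varphi(\sigma,c,Y,u)$. Thus $u$ is certified iff
\[ \forall Y:\;\big(Y\text{ is the table of }f\;\Rightarrow\;
\varphi(\sigma,c,Y,u)\big)\enspace , \]
which is $\Pi^1_1$ in $(\sigma,c,u)$. From $(\sigma,c)$ we can therefore
compute trees $T_u$ that are well-founded exactly for the certified $u$.
By Lemma~\ref{l:Generic}b) they form an instance of $\PC$. For any answer
$u$, output $x_u$; this is correct by Lemma~\ref{l:Generic}a).

Conversely, let $p$ encode an instance $(T_n)_n$ of $\PC$. By
Fact~\ref{f:Tools}c) there is a fixed $\Pi^1_1$ relation $R$ such that
$R(p,n)$ holds for exactly one $n$, and this $T_n$ is well-founded. For
this $n$,
\[ f_n(x)=y\quad\Longleftrightarrow\quad\exists m:\;
\big(f_m(x)=y\;\wedge\;\forall k\neq m:\neg R(p,k)\big)\enspace . \]
Since ``$f_m(x)=y$'' is arithmetical in $(m,x,y)$, the right-hand side is
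$\Sigma^1_1$ in $(p,x,y)$. So a Borel name of $f_n$ can be computed from
$p$. Apply $\Point^{\rm B}$ to $\kappa$ and this name, and recover $n$ by
Example~\ref{x:Number}b).
\item[b)] A triple $W$ is the canonical witness iff there exist $Y$ and $y$
such that $Y$ is the table of $f$, $y=f\big(\sigma[\pi(1^\omega)]\big)$,
and $W$ satisfies the formula of Proposition~\ref{p:Oracle}c) in
$\sigma,Y,y$. This condition is $\Sigma^1_1$ in $(\sigma,c,W)$ and holds
for exactly one $W$. Fact~\ref{f:Tools}d) yields $\Wit^{\rm B}\leqW\UC$.

Conversely, let the tree $T$ have the unique path $z$. Then
\[ g_z(x)=y\quad\Longleftrightarrow\quad
\exists z'\in[T]:\;g_{z'}(x)=y\enspace , \]
and ``$g_{z'}(x)=y$'' is arithmetical in $(z',x,y)$. So a Borel name of
$g_z$ can be computed from $T$. Apply $\Wit^{\rm B}$ to $\kappa$ and this
name, and recover $z$ by Example~\ref{x:Real}b).
\item[c)] Being a witness is $\Sigma^1_1$ in the name. So $\CB$ finds a
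path that projects to a witness, and with it a point. Conversely, for an
ill-founded tree $T$ consider
\[ A\;:=\;\big\{\big(0,z(0),0,z(1),\ldots\big):z\in[T]\big\}\enspace . \]
This set is nonempty, closed and nowhere dense. The function with value
$1^\omega$ on $A$ and $0^\omega$ elsewhere is therefore discontinuous
exactly on $A$. A Borel name of it is computable from $T$, and each point
of $A$ yields a path through $T$.
\item[d)] A witness yields a point. The converse reduction fails because
every computable instance of $\Point^{\rm B}$ has a computable solution
$x_u$, whereas $g_{\emptyset'}$ has an arithmetical graph, hence a
computable Borel name, and no computable witness. The second inequality
follows from b) and Fact~\ref{f:Tools}d).\qed
\end{enumerate}
\end{proof}

\subsection{Computable Strategies}
Say that $f$ is of \emph{effective class $n$} if one machine computes
$f(x)$ from the $n$-th Turing jump $x^{(n)}$, for all $x$. Functions of
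effective class~1 are of Baire class~1, by the Limit Lemma. For these
classes we can say exactly how complicated witnesses must be.

\begin{corollary}\label{c:Turing}
\begin{enumerate}
\item[a)] If $f$ is of Baire class~1 and a computable strategy wins for
it, then $f$ has a computable witness.
\item[b)] If $f$ is of effective class $n$ and a computable strategy wins
for it, then $f$ has a witness computable from $\emptyset^{(n)}$.
\item[c)] For every $n\geq2$ there is $f$ of effective class $n$ for which
$\kappa$ wins and all of whose witnesses compute $\emptyset^{(n)}$.
\item[d)] For the functions in c), the test $\LPO$ of whether a given
$p\in\Baire$ equals $0^\omega$ is not Weihrauch reducible to $f$.
\end{enumerate}
\end{corollary}
\begin{proof}
\begin{enumerate}
\item[a)] This follows from Theorem~\ref{t:Hidden}c).
\item[b)] The points $x_u$ are uniformly computable, so $\emptyset^{(n)}$
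computes the table. Apply Proposition~\ref{p:Oracle}b).
\item[c)] Take $f:=g_z$ with $z:=\emptyset^{(n)}$. By
Fact~\ref{f:Tools}e), ``$\out(x)=0\,z$'' is a $\Pi^0_2$ property of $x$.
Hence $x^{(n)}$ uniformly decides it and also computes $z$. So $f$ is of
effective class $n$, and Example~\ref{x:Real} gives the rest.
\item[d)] Suppose that $\Phi,\Psi$ form a reduction. For computable $p$,
the point $\Phi(p)$ is computable, so $\out(\Phi(p))\neq0\,z$ and
$f(\Phi(p))=0\,z$. Thus the continuous mapping $p\mapsto\Psi(p,0\,z)$
distinguishes $0^\omega$ from all $0^j\,1\,0^\omega$, which is
impossible.\qed
\end{enumerate}
\end{proof}

\section{Conclusion and Perspectives}
A winning strategy for Player~I confines the search for a discontinuity to
the countably many points $x_u$. It does not tell which of them to take,
and no finite list of candidates will do. Beyond Baire class~1 it puts no
bound at all on the complexity of a witness. Together with the values of
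$f$, however, it yields a point uniformly. For Borel functions it lowers
the degree of finding a witness from $\CB$ to $\UC$, and that of finding a
point to $\PC$.

We have not determined the Weihrauch degrees that arise when $f$ is given
by a description of bounded Baire class. Corollary~\ref{c:Turing} covers
only the non-uniform side of that case.

\begin{myquestion}
\begin{enumerate}
\item[a)] What are the degrees of finding a point and of finding a witness
when, besides the strategy, $f$ is given as an $n$-fold iterated pointwise
limit of continuous functions?
\item[b)] Games characterize many further classes of functions
{\rm\cite{NP}}. How much advice is needed to turn a winning strategy for
Player~I in the game for Baire class~1 into a nonempty closed set on which
the restriction of $f$ has no point of continuity?
\end{enumerate}
\end{myquestion}

\end{document}
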